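\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{clproof}
  {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\vartriangleleft$}}
  {\end{proof}}

\newcommand{\adm}{\mathrm{adm}}
\newcommand{\scol}{\mathrm{scol}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\tww}{\mathrm{tww}}
\newcommand{\bomega}{\mathrm{b}\omega}
\newcommand{\Wreach}{\mathrm{WReach}}
\newcommand{\Sreach}{\mathrm{SReach}}

\title{Nearly tight bounds on generalized coloring numbers\\ in terms of twin-width}
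\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that graphs of twin-width at most $d$ with no $K_{s+1,s+1}$-subgraph have
weak $r$-coloring number at most $(d+5)s(d+s)^{r-1}$. This lowers the base of the
exponential from $(2d+6)s$ to $d+s$, and we show that for $d\ge4$ no base below $d+s-2$
is possible. We also construct such graphs with $r$-admissibility at least
$sd(d-2)^{r-1}$. Hence, for fixed $r\ge2$ and $d\to\infty$, the largest $r$-admissibility
and the largest strong $r$-coloring number are both $(1+o(1))d^rs$.
\end{abstract}

\section{Introduction}

This paper is about the sparsity of graphs of bounded twin-width, a parameter introduced by
Bonnet, Kim, Thomass\'e and Watrigant~\cite{tww1}. (Definitions are gathered in
Section~\ref{sec:def}.) A class of bounded twin-width that excludes a biclique has bounded
expansion~\cite{tww2}. Equivalently~\cite{Zhu,Dvorak}, for each $r$ it has bounded weak and
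strong coloring numbers $\wcol_r$ and $\scol_r$~\cite{KY} and bounded admissibility $\adm_r$.
For positive integers $d$ and $s$, we write $\adm_r(d,s)$, $\scol_r(d,s)$ and $\wcol_r(d,s)$
for the largest values of these parameters on graphs of twin-width at most $d$ with no
$K_{s+1,s+1}$-subgraph.

Explicit estimates were given by Dreier, Gajarsk\'y, Jiang, Ossona de Mendez and
Raymond~\cite{DGJOR}.\footnote{We quote the arXiv version. The journal version has a
corrigendum, which we were unable to consult. Our proofs do not depend on the quoted
statements; in particular, \eqref{eq:oldscol} is derived again in Remark~\ref{rem:scol}.}
Their upper bounds are
\begin{align}
\scol_r(d,s)&\le\Bigl(3+d\sum_{i=0}^{r-1}(d-1)^i\Bigr)s\le(d^r+3)s,\label{eq:oldscol}\\
\wcol_r(d,s)&\le\tfrac12\bigl((2d+6)s\bigr)^r.\label{eq:oldwcol}
\end{align}
They also show $\scol_r(d,s)\ge\frac{ds}{4}\bigl(\frac{d-4}{8}\bigr)^{r-1}$ when $d\ge14$
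and $r$ is a power of two. Their lower bound on admissibility is much weaker, with a base
that is polylogarithmic in $d$.

Since then, Berg\'e, Bonnet and D\'epr\'es~\cite{BBD} have proved that subdividing each edge
of an $n$-vertex graph at least $2\log_2 n$ times gives twin-width at most $4$, whence
$\adm_r(4,1)=\Omega(2^{r/2})$. For $d\le2$ the treewidth is bounded in terms of
$s$~\cite{BGGHPS}, and is in fact $O(s)$~\cite{HLPR}. Strong coloring numbers have also been
bounded in the more general setting of merge-width~\cite{DDMPT}. We know of no earlier
improvement of \eqref{eq:oldscol} or \eqref{eq:oldwcol} for $d\ge3$.

We determine the base of the exponential for all three parameters up to an additive constant.
For weak coloring numbers, $d$ and $s$ turn out to add up rather than multiply: for $d\ge4$
and $r\ge2$,
\[
\tfrac1{10}\,ds^2(d+s-2)^{r-2}\ \le\ \wcol_r(d,s)\ \le\ (d+5)s(d+s)^{r-1}
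\]
(Theorems~\ref{thm:wlower} and~\ref{thm:wupper}). For the other two parameters, $d\ge3$ and
$r\ge2$,
\[
sd(d-2)^{r-1}\ \le\ \adm_r(d,s)\ \le\ \scol_r(d,s)
\]
(Theorem~\ref{thm:adm}). This raises the base in the lower bound from $(d-4)/8$ to $d-2$.
It shows that \eqref{eq:oldscol} is asymptotically exact for $2\le r=o(d)$, even for
admissibility. For $r=1$ we improve the leading term of \eqref{eq:oldscol}
(Proposition~\ref{prop:deg}). For $r\ge2$ we do not lower \eqref{eq:oldscol} itself, and the
exact base for strong coloring numbers remains between $d-2$ and $d-1$.

\section{Definitions and Notations}\label{sec:def}

\subsection{Twin-width}

A partition of the vertex set of a graph $G$ defines a \emph{trigraph}, whose \emph{nodes}
are the parts. Two distinct nodes $X,Y$ are \emph{adjacent} if some edge of $G$ joins them.
The edge $XY$ is \emph{black} if every vertex of $X$ is adjacent to every vertex of $Y$, and
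\emph{red} otherwise. To \emph{contract} two nodes is to replace them by their union.

Let $n=|V(G)|$. A \emph{$d$-contraction sequence} of $G$ is a sequence
$\mathbf G_n,\dots,\mathbf G_1$ of trigraphs that starts with the partition into singletons,
proceeds by one contraction at a time, and never has a node with more than $d$ red neighbors.
The \emph{twin-width} $\tww(G)$ is the least $d$ for which such a sequence exists. It does not
increase when taking induced subgraphs. We let $\bomega(G)$ be the largest $s$ such that $G$
contains $K_{s,s}$ as a subgraph.

\subsection{Generalized Coloring Numbers and Admissibility}

Let $L$ be a linear order on $V(G)$, and let $v\in V(G)$. The set $\Wreach_r[L,v]$ consists of
the vertices $u$ joined to $v$ by a path of length at most $r$ whose minimum is $u$. The set
$\Sreach_r[L,v]$ consists of the vertices $u\le_Lv$ joined to $v$ by a path of length at most
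$r$ whose inner vertices are all greater than $v$. Both sets contain $v$. Let $b_r(L,v)$ be the
largest number of paths of length at most $r$ from $v$ to smaller vertices that pairwise meet
only in $v$.

Taking the maximum over $v$ and then the minimum over $L$ of $|\Wreach_r[L,v]|$,
$|\Sreach_r[L,v]|$ and $b_r(L,v)$ gives $\wcol_r(G)$, $\scol_r(G)$ and $\adm_r(G)$,
respectively. We have $\adm_r(G)\le\scol_r(G)\le\wcol_r(G)$, and $\scol_1(G)=\wcol_1(G)$ is one
more than the degeneracy of $G$.

The grad $\nabla_r(G)$ is the largest ratio of edges to vertices in a \emph{depth-$r$ minor} of
$G$, that is, a minor whose branch sets have radius at most $r$.

\section{From Contraction Sequences to Linear Orders}\label{sec:order}

The order we use is a simplified form of the one in~\cite{DGJOR}. The distinction between
small and big nodes is also taken from there.

Let $G$ be a graph on $n>s$ vertices with $\bomega(G)\le s$, and fix a $d$-contraction sequence
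$\mathbf G_n,\dots,\mathbf G_1$. A node is \emph{small} if it has at most $s$ vertices, and
\emph{big} otherwise. Let $X_i(v)$ be the node of $\mathbf G_i$ that contains $v$, and put
\[
t(v)=\max\{i: X_i(v)\text{ is big}\},\qquad C_t=\{v: t(v)=t\}.
\]
Then $1\le t(v)<n$, and $X_i(v)$ is big exactly when $i\le t(v)$. Let $L$ be any order that
lists $C_1$ first, then $C_2$, and so on.

\begin{lemma}\label{lem:basic}
We have $|C_t|\le2s$ for every $t$. Moreover, if $X$ is a big node of $\mathbf G_t$, then its
black neighbors contain at most $s$ vertices in total. In particular, $X$ has at most $d+s$
neighbors, and its small neighbors contain at most $(d+1)s$ vertices in total.
\end{lemma}
\begin{proof}
If $v\in C_t$, then $X_{t+1}(v)$ is small and differs from $X_t(v)$. So it is one of the two
nodes contracted to obtain $\mathbf G_t$, and $|C_t|\le 2s$. The union of the black neighbors
of $X$ forms a biclique with $X$. Since $|X|>s$, this union has at most $s$ vertices. The last
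assertion follows because $X$ has at most $d$ red neighbors.
\end{proof}

\section{Upper bounds}

The proof of \eqref{eq:oldwcol} cuts a path at its successive minima and pays a strong coloring
number for each piece. We instead follow the nodes visited by the path. All the vertices of a
small node then lead to the same continuations, so we pay for the size of a node only once, at
the end of the path.

\begin{theorem}\label{thm:wupper}
For all positive integers $d$, $s$ and $r$ we have
\[
\wcol_r(d,s)\le(d+1)s(d+s)^{r-1}+2s\sum_{j=0}^{r-1}(d+s)^j\le(d+5)s(d+s)^{r-1}.
\]
\end{theorem}
\begin{proof}
Let $\tww(G)\le d$ and $\bomega(G)\le s$. We may assume that $G$ has more than $s$ vertices,
and we use the notation of Section~\ref{sec:order}.

A \emph{state} is a pair $(t,X)$ where $X$ is a big node of $\mathbf G_t$. Let $Y$ be any node
of $\mathbf G_t$. Let $t'\le t$ be the largest index such that the node $Y'$ of
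$\mathbf G_{t'}$ that includes $Y$ is big, and put $\sigma(t,Y)=(t',Y')$. For every $y\in Y$ we
have
\begin{equation}\label{eq:sigma}
t'=\min(t,t(y))\qquad\text{and}\qquad Y'=X_{t'}(y).
\end{equation}
Define a digraph on the states, with an arc from $(t,X)$ to $\sigma(t,Y)$ for each neighbor $Y$
of $X$ in $\mathbf G_t$. By Lemma~\ref{lem:basic}, all out-degrees are at most $d+s$.

Fix a vertex $v$, and let $\sigma_0=(t(v),X_{t(v)}(v))$. Let $\mathcal S_j$ be the set of states
at distance exactly $j$ from $\sigma_0$, so that $|\mathcal S_j|\le(d+s)^j$. Take
$u\in\Wreach_r[L,v]$, witnessed by a path $v=v_0,v_1,\dots,v_k=u$ with $k\le r$. For
$0\le i\le k$ let
\[
t_i=\min\bigl(t(v_0),\dots,t(v_i)\bigr),\qquad\sigma_i=\bigl(t_i,X_{t_i}(v_i)\bigr).
\]
Each $\sigma_i$ is a state, because $t_i\le t(v_i)$. Since $u$ is the minimum of the path, we
have $t_k=t(u)$.

\begin{claim}\label{cl:walk}
For $i<k$, either $\sigma_{i+1}=\sigma_i$ or there is an arc from $\sigma_i$ to $\sigma_{i+1}$.
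\end{claim}
\begin{clproof}
Let $Y=X_{t_i}(v_{i+1})$. By \eqref{eq:sigma} we have $\sigma(t_i,Y)=\sigma_{i+1}$. If
$Y=X_{t_i}(v_i)$, this state is $\sigma_i$. Otherwise the edge $v_iv_{i+1}$ makes $Y$ a
neighbor of $X_{t_i}(v_i)$.
\end{clproof}

\paragraph*{Case 1: some state $(t,X)\in\mathcal S_0\cup\dots\cup\mathcal S_{r-1}$ has $t=t(u)$.}
Then $u\in C_t$. By Lemma~\ref{lem:basic}, at most $2s\sum_{j<r}(d+s)^j$ vertices $u$ are of
this kind.

\paragraph*{Case 2: there is no such state.}
Then $\sigma_k$ is at distance at least $r$ from $\sigma_0$. By Claim~\ref{cl:walk}, $k=r$ and
$\sigma_{r-1}\in\mathcal S_{r-1}$. Write $\sigma_{r-1}=(t,X)$. We have $t(u)\le t$ and
$t(u)\ne t$, so $X_t(u)$ is small. It is a neighbor of $X$, because $v_{r-1}\in X$. By
Lemma~\ref{lem:basic}, at most $(d+1)s(d+s)^{r-1}$ vertices $u$ are of this kind.

\medskip
Adding the two counts gives the first inequality. The second follows from $d+s\ge2$.
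\end{proof}

\begin{remark}\label{rem:scol}
The order $L$ does not depend on $r$. It also witnesses \eqref{eq:oldscol}, by the argument
of~\cite{DGJOR}. Let $t=t(v)$, and let $\mathcal B$ be the set of nodes at distance at most $r$
from $X_t(v)$ along red edges of $\mathbf G_t$. Then
$|\mathcal B|\le1+d\sum_{i<r}(d-1)^i$. If $u\in\Sreach_r[L,v]\setminus C_t$, then $X_t(u)$ is
small, while the other vertices of a witnessing path lie in big nodes. Edges between big nodes
are red. So $u$ lies in a small node of $\mathcal B$, or in a black neighbor of a big node of
$\mathcal B$. Hence $|\Sreach_r[L,v]|\le2s+s|\mathcal B|$.
\end{remark}

The inequality $\nabla_r(G)\le\wcol_{2r+1}(G)$ of~\cite{Zhu} now gives a better bound on the
expansion.

\begin{corollary}
For positive integers $d,s,r$, every graph $G$ with $\tww(G)\le d$ and $\bomega(G)\le s$
satisfies $\nabla_r(G)\le(d+5)s(d+s)^{2r}$.
\end{corollary}

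The base in \eqref{eq:oldwcol} is twice the bound $(d+3)s$ on $\scol_1$, which led the authors
of~\cite{DGJOR} to ask for the largest possible degeneracy. Lemma~\ref{lem:H} below shows that
the degeneracy can be of order $ds$, so Theorem~\ref{thm:wupper} could not have been reached in
that way. The leading term can nevertheless be reduced.

\begin{proposition}\label{prop:deg}
For all positive integers $d$ and $s$ we have $\scol_1(d,s)\le\frac{s}{s+1}\,ds+3s$.
\end{proposition}
\begin{proof}
The hypotheses pass to induced subgraphs. So it is enough to find a vertex of degree at most
$ds^2/(s+1)+3s-1$ in each graph $G$ with $\tww(G)\le d$, $\bomega(G)\le s$ and more than $s$
vertices.

Let $t$ be the largest index such that $\mathbf G_t$ has a big node $X$. Then $|X|\le2s$, and
all other nodes of $\mathbf G_t$ are small. Choose $Z\subseteq X$ with $|Z|=s+1$. At most $s$
vertices outside $X$ are adjacent to all of $Z$. Any other vertex outside $X$ with a neighbor
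in $Z$ lies in a red neighbor of $X$. There are at most $ds$ such vertices, and each has at
most $s$ neighbors in $Z$. Thus at most $s(s+1)+ds^2$ edges join $Z$ to $V(G)\setminus X$, and
some vertex of $Z$ has degree at most $(2s-1)+s+ds^2/(s+1)$.
\end{proof}

\section{Lower bounds}

The \emph{$s$-blow-up} of a graph replaces each vertex by an independent set of $s$ vertices,
and each edge by a complete bipartite graph. Lexicographic products play the same role
in~\cite{DGJOR}.

\begin{lemma}\label{lem:blow}
If $G_0$ has no $4$-cycle, then its $s$-blow-up $G$ satisfies $\tww(G)\le\tww(G_0)$ and
$\bomega(G)\le s$.
\end{lemma}
\begin{proof}
Contracting each of the independent sets to one node creates no red edge and yields $G_0$. The
two sides of a biclique of $G$ project to disjoint sets that are complete to each other in
$G_0$. One of these sets is a single vertex, so the corresponding side has at most $s$ vertices.
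\end{proof}

We begin with admissibility. We use the idea of Berg\'e, Bonnet and D\'epr\'es~\cite{BBD} of
zipping subdivided edges, one at a time, onto a red tree. They route each edge of a clique from
a leaf up to the root and down again. We use a biclique and place one of its sides at the root,
so that the tree branches at every step of a path.

\begin{theorem}\label{thm:adm}
For all integers $d\ge3$, $s\ge1$ and $r\ge2$ we have $\adm_r(d,s)\ge sd(d-2)^{r-1}$.
\end{theorem}
\begin{proof}
Let $F$ be the rooted tree of depth $r$ in which the root has $d$ children and every other
vertex of depth less than $r$ has $d-2$ children. Its set $A$ of leaves has size
$k=d(d-2)^{r-1}$. Let $B$ be a set of $k$ new vertices. Form $G_0$ by joining each $b\in B$ to
each $a\in A$ by a path
\[
b=p_0(b,a),\ p_1(b,a),\ \dots,\ p_r(b,a)=a,
\]
these paths being internally disjoint. Thus $G_0$ is a subdivision of $K_{k,k}$, and it has no
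$4$-cycle. Mapping $p_i(b,a)$ to the ancestor of $a$ at depth $i$ defines a homomorphism
$\pi\colon G_0\to F$.

\begin{claim}
We have $\tww(G_0)\le d$.
\end{claim}
\begin{clproof}
We \emph{absorb} the vertices outside $A$ one by one, treating each $b\in B$ in turn. For each
$a\in A$ in turn we absorb $p_{r-1}(b,a),\dots,p_1(b,a)$, in this order. When all $a$ have been
treated, we absorb $b$. For each non-leaf $f$ of $F$, the absorbed vertices of $\pi^{-1}(f)$
form one node $X_f$, provided there are any. All other vertices are singleton nodes. Each
absorption is therefore at most one contraction.

Consider an edge of $G_0-A$ with exactly one absorbed end. That end is some $p_i(b,a)$, and the
other end is $p_{i-1}(b,a)$. If $i=1$, the other end is the vertex $b$ being treated. If
$i\ge2$, it is the next vertex to be absorbed. Hence $X_f$ is adjacent to at most one
unabsorbed vertex outside $A$, and to none if $f$ is the root. Apart from this vertex, $X_f$
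has at most one neighbor for each neighbor of $f$ in $F$. So $X_f$ has at most $d$ neighbors.

The red neighbors of an unabsorbed vertex $v$ are nodes $X_f$ with $f$ adjacent to $\pi(v)$, so
there are at most $d$ of them.

When all absorptions are done, the underlying graph of the trigraph is $F$. We finish by
repeatedly contracting a leaf with its neighbor, which keeps all degrees at most $d$.
\end{clproof}

Let $G$ be the $s$-blow-up of $G_0$. By Lemma~\ref{lem:blow}, $\tww(G)\le d$ and
$\bomega(G)\le s$. Given a linear order on $V(G)$, let $v$ be the greatest of the vertices that
replace those of $A\cup B$. Each of the $k$ paths that start at the corresponding vertex of
$G_0$ gives $s$ paths of length $r$ that start at $v$. We can choose these $ks$ paths to meet
only in $v$, and they all end at smaller vertices. Thus $\adm_r(G)\ge ks$.
\end{proof}

Together with \eqref{eq:oldscol} and Theorem~\ref{thm:wupper}, this gives the following
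asymptotics.

\begin{corollary}
Let $d\to\infty$ and $2\le r=o(d)$. Then, uniformly in $s$, both $\adm_r(d,s)$ and
$\scol_r(d,s)$ are $(1+o(1))d^rs$. If $rs=o(d)$, then so is $\wcol_r(d,s)$.
\end{corollary}

\begin{remark}
Apply the construction with paths of length $2r+1$, where $r\ge1$, and let $k=d(d-2)^{2r}$.
Give each vertex of $G$ that replaces one of $A\cup B$ its own copy of the nearer half of each
incident path. This exhibits $K_{ks,ks}$ as a depth-$r$ minor, so
$\nabla_r(G)\ge\frac12sd(d-2)^{2r}$. It was asked in~\cite{DGJOR} whether the expansion can be
exponential in $r$; a positive answer already follows from~\cite{BBD}.
\end{remark}

For weak coloring numbers we need an auxiliary graph of large degree. The next lemma is an
explicit instance of the iterated $2$-lifts used in~\cite{tww2,DGJOR}.

\begin{lemma}\label{lem:H}
For all positive integers $\Delta$, $s$ and $N$ there is a $\Delta s$-regular graph $H$ on at
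least $N$ vertices with $\tww(H)\le2\Delta$ and $\bomega(H)\le s$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:blow}, it suffices to find a $\Delta$-regular graph on at least $N$ vertices
with no $4$-cycle and twin-width at most $2\Delta$.

Let $\mathbb F$ be a finite field of characteristic $2$ with at least $\max(\Delta,N)$
elements, and let $I\subseteq\mathbb F$ have size $\Delta$. On the set
$\{0,1\}\times I\times\mathbb F$, join $(0,i,x)$ to $(1,j,x+ij)$ for all $i,j\in I$ and
$x\in\mathbb F$. This graph is $\Delta$-regular. A $4$-cycle would give $i\ne i'$ and $j\ne j'$
with $(i+i')(j+j')=0$, which is impossible.

For an additive subgroup $U$ of $\mathbb F$, let $\mathcal P_U$ be the partition into the sets
$\{\varepsilon\}\times\{i\}\times(x+U)$. Each of its nodes has $\Delta$ neighbors. If $U$ has
index $2$ in $U'$, we pass from $\mathcal P_U$ to $\mathcal P_{U'}$ by contracting pairs of
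nodes, and no node has more than $2\Delta$ neighbors on the way. A maximal chain of subgroups
thus leads from the singletons to $\mathcal P_{\mathbb F}$. This last partition has only
$2\Delta$ nodes, which may be contracted in any order.
\end{proof}

Proposition~\ref{prop:deg} and Lemma~\ref{lem:H} settle the degeneracy question
of~\cite{DGJOR} for $s=1$ up to an additive constant: the answer lies between
$\lfloor d/2\rfloor$ and $\lfloor d/2\rfloor+2$.

We now show that the two kinds of steps counted in Theorem~\ref{thm:wupper}, along red edges
and along black edges, can be combined freely. We force vertices to come early in the order by
attaching many copies of the same structure to them. Grohe et al.~\cite{GKRSS} use this device
in their lower bound for graphs of bounded treewidth. Here the copies have to be nested so that
they can still be contracted.

\begin{theorem}\label{thm:wlower}
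For all integers $d\ge4$, $s\ge1$ and $r\ge2$ we have
\[
\wcol_r(d,s)\ge\tfrac12\bigl(\lfloor d/2\rfloor-1\bigr)s^2(d+s-2)^{r-2}
\ge\tfrac1{10}\,ds^2(d+s-2)^{r-2}.
\]
\end{theorem}
\begin{proof}
Put $a=d-2$, $\Delta=\lfloor a/2\rfloor$, $D=\Delta s$ and $\ell=s(a+s)^{r-2}$. Since
$\Delta\ge d/5$, it is enough to prove $\wcol_r(d,s)\ge\ell D/2$. Let $H$ be a $D$-regular graph
given by Lemma~\ref{lem:H}, whose vertex set $W$ has size $N\ge(\ell D)^2$.

Let $T$ be the ordered rooted tree of depth $r-1$ in which each vertex of depth less than $r-1$
has $a$ \emph{tied} children followed by $s$ \emph{free} children. Exactly $\ell$ leaves are
free. The root and the free children are called \emph{heads}, and we list them as
$h_1,\dots,h_m$ in depth-first preorder. The \emph{rank} $\rho(w)$ of a vertex $w$ is the index
of the first head on the path from $w$ to the root. A tied child has the same rank as its
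parent. A free child has a larger rank than each of its proper ancestors.

For $w\in V(T)$ and $x=(x_1,\dots,x_m)\in W^m$ let
\[
w^x=(w,x_{\rho(w)},x_{\rho(w)+1},\dots,x_m).
\]
We call this tuple a \emph{clone} of $w$, of rank $\rho(w)$. The vertices of $G$ are all the
clones, and $G$ has two kinds of edges.
\begin{itemize}
\item A \emph{tree edge} joins $w^x$ to $y^x$, for every $wy\in E(T)$ and $x\in W^m$.
\item A \emph{leaf edge} joins $h_j^x$ to $h_j^{x'}$ whenever $h_j$ is a free leaf,
$x_jx'_j\in E(H)$, and $x_i=x'_i$ for all $i>j$.
\end{itemize}
The following properties are immediate.
\begin{enumerate}
\item[(a)] A clone of $w$ is adjacent to exactly one clone of each child of $w$.
\item[(b)] A clone of a tied child of $w$ is adjacent to exactly one clone of $w$.
\item[(c)] The clones of a free leaf $h_j$ induce a disjoint union of copies of $H$, one for
each value of $(x_{j+1},\dots,x_m)$.
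\end{enumerate}

\begin{claim}
We have $\bomega(G)\le s$.
\end{claim}
\begin{clproof}
Suppose that $Z$ and $Z'$ are the sides of a $K_{s+1,s+1}$.

Assume first that some leaf edge joins $Z$ to $Z'$. Its ends are clones of a free leaf $h$, with
parent $p$ say, so every vertex of $Z\cup Z'$ is a clone of $h$ or of $p$. By (a), a clone of
$p$ has only one neighbor among these, and so it cannot belong to the biclique. By (c), the
biclique lies in a copy of $H$, a contradiction.

So only tree edges join $Z$ to $Z'$. As $T$ has no $4$-cycle, one side, say $Z$, consists of
clones of a single vertex $w$. Each vertex of $Z'$ is adjacent to at least two clones of $w$. By
(a) and (b), it is a clone of a free child of $w$. By (a) again, $Z'$ contains at most one clone
of each free child. Hence $|Z'|\le s$, a contradiction.
\end{clproof}

\begin{claim}
We have $\tww(G)\le d$.
\end{claim}
\begin{clproof}
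We contract $G$ in $m$ rounds, round $j$ erasing the coordinate $x_j$. We first describe what
happens in $T$.

\smallskip\noindent\emph{Partitions of the tree.}
Let $T_j$ be the subtree formed by the vertices of rank at most $j$. A vertex is
\emph{$j$-finished} if it lies in $T_j$ together with all its descendants. For $1\le j\le m$,
define a partition $\mathcal Q_j^-$ of $V(T_j)$ as follows. Each vertex $w$ of $T_j$ that is not
$(j-1)$-finished is a class by itself. For each such $w$, the subtrees rooted at its
$(j-1)$-finished children, if any, together form one class. Define $\mathcal Q_j^+$ in the same
way with ``$j$-finished'' in place of ``$(j-1)$-finished'', except that
$\mathcal Q_m^+=\{V(T)\}$. For $j<m$, the partition $\mathcal Q_{j+1}^-$ is $\mathcal Q_j^+$
together with the singletons of rank $j+1$.

The quotient of $T_j$ by $\mathcal Q_j^-$ is a rooted tree, in which the classes of
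$(j-1)$-finished vertices are leaves. We check that each other class $\{w\}$ has at most $a$
children. This is clear if no free child of $w$ lies in $T_j$. Otherwise, let $h_i$ be the last
free child of $w$ in $T_j$. By the choice of the preorder, all vertices in the subtrees of the
earlier children of $w$, tied or free, have rank less than $i\le j$. These subtrees therefore
lie in a single class, and $\{w\}$ has at most $2\le a$ children.

Working from the leaves upwards, we can turn $\mathcal Q_j^-$ into $\mathcal Q_j^+$ by merging
classes of $j$-finished vertices. Each merge joins two sibling leaves of the quotient, or joins
a leaf to a parent that has no other child. So the quotient remains a rooted tree with at most
$a$ children per class.

\smallskip\noindent\emph{Partitions of the graph.}
In round $j$, for $Q\subseteq V(T_j)$, $A\subseteq W$ and $z\in W^{m-j}$, write
\[
Q[A,z]=\{w^x: w\in Q,\ x_j\in A,\ (x_{j+1},\dots,x_m)=z\}.
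\]
Throughout the round, the clones of rank greater than $j$ are singleton nodes, and all other
nodes have the form $Q[A,z]$. At the start, $Q$ ranges over $\mathcal Q_j^-$ and $A$ over the
singletons of $W$. At the end, $Q$ ranges over $\mathcal Q_j^+$ and $A=W$. Thus round $1$ starts
with the singletons of $V(G)$, the end of round $j$ is the start of round $j+1$, and round $m$
ends with a single node.

A round has two phases. The first follows a $2\Delta$-contraction sequence of $H$. Whenever that
sequence contracts $A$ with $A'$, we contract $Q[A,z]$ with $Q[A',z]$ for every $z$ and every
$Q\in\mathcal Q_j^-$, treating the children of a class before the class itself. In the second
phase we perform, for every $z$, the merges that turn $\mathcal Q_j^-$ into $\mathcal Q_j^+$.

\smallskip\noindent\emph{Red degrees.}
A clone $v$ of rank greater than $j$ is incident to no red edge in round $j$. Indeed, its
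neighbors of rank at most $j$ are clones of its parent $w$, and $w$ is not $j$-finished. So they
lie in nodes of the form $\{w\}[A,z]$. Whether $w^x$ is adjacent to $v$ depends only on
$(x_{j+1},\dots,x_m)$, so $v$ is adjacent to all or none of such a node.

Nodes with different values of $z$ are not adjacent, so we fix $z$. A leaf edge between clones
of rank less than $j$ lies inside a node. A tree edge can join two distinct nodes $Q[A,z]$ and
$Q'[A',z]$ only if $Q$ and $Q'$ are adjacent in the quotient tree and $A\cap A'\neq\emptyset$.

In the first phase, children are treated first. Hence tree edges join a node $Q[A,z]$ to at most
one node for each child of $Q$, and to at most two nodes for the parent of $Q$. This gives at
most $a+2=d$ neighbors. It remains to count leaf edges when $h_j$ is a free leaf. In that case
$\{h_j\}$ is a leaf of the quotient tree, so a node $\{h_j\}[A,z]$ has at most two neighbors
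through tree edges. By (c), the nodes of this form induce a trigraph of the chosen sequence of
$H$. Each of them therefore has red degree at most $2\Delta+2\le d$.

In the second phase, all leaf edges between clones of rank at most $j$ lie inside nodes. The
nodes with a given $z$ form a copy of the current quotient tree, so red degrees are at most
$a+1$.
\end{clproof}

\begin{claim}
We have $\wcol_r(G)\ge\ell D/2$.
\end{claim}
\begin{clproof}
Let $L$ be any order, let $K=\max_v|\Wreach_r[L,v]|$, and suppose that $K<\ell D/2$. Choose
$x\in W^m$ uniformly at random. For a free leaf $h_j$, let $u=h_j^x$, and let $P$ be the path
formed by the clones $w^x$ with $w$ on the path from the root $h_1$ to $h_j$. It has length
$r-1$.

Condition on $(x_j,\dots,x_m)$, which determines $u$. If $u$ is not the minimum of $P$, then
that minimum belongs to $\Wreach_r[L,u]$ and has rank less than $j$. A given clone of rank less
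than $j$ lies on $P$ with conditional probability at most $1/N$. Thus $u$ is the minimum of $P$
with conditional probability at least $1-K/N$.

Let $e(u)$ be the number of smaller vertices joined to $u$ by a leaf edge. When $u$ is the
minimum of $P$, these $e(u)$ vertices all belong to $\Wreach_r[L,h_1^x]$. Since $u$ is a
uniformly random clone of $h_j$, property (c) shows that the expectation of $e(u)$ is $D/2$.
Different free leaves contribute different vertices, and none of these is $h_1^x$. Therefore
\[
K\ \ge\ \mathbb E\,\bigl|\Wreach_r[L,h_1^x]\bigr|
\ \ge\ 1+\Bigl(1-\frac KN\Bigr)\frac{\ell D}{2}
\ \ge\ 1+\frac{\ell D}{2}-\frac{(\ell D)^2}{4N}\ >\ \frac{\ell D}{2},
\]
a contradiction.
\end{clproof}

The three claims prove the theorem.
\end{proof}

\begin{corollary}
For every fixed $r\ge1$ we have $\wcol_r(d,s)=\Theta\bigl(ds(d+s)^{r-1}\bigr)$, uniformly over
all $d\ge4$ and $s\ge1$.
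\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:wupper}. For $r=1$ the lower bound follows from
Lemma~\ref{lem:H}. Let $r\ge2$. If $s\ge d$, then $s$ and $d+s-2$ are both at least $(d+s)/2$,
and we apply Theorem~\ref{thm:wlower}. If $s\le d$, then $d-2\ge(d+s)/4$, and we apply
Theorem~\ref{thm:adm}.
\end{proof}

Finally, fix $d\ge4$ and $s$, and let $r\to\infty$. All limit points of $\adm_r(d,s)^{1/r}$ and
of $\scol_r(d,s)^{1/r}$ lie in $[d-2,\,d-1]$. All limit points of $\wcol_r(d,s)^{1/r}$ lie in
$[d+s-2,\,d+s]$. We have not been able to close these gaps.

\begin{problem}
Does $\scol_r(d,s)^{1/r}$ tend to $d-2$ for every $d\ge3$? Is $\scol_r(3,s)$ bounded by a
polynomial in $r$ and $s$?
\end{problem}

\end{document}
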